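# Minimax model checking for heterogeneous treatment effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests of whether a conditional average treatment effect is zero, constant, or of a given linear parametric form. The propensity score, the baseline regression and the covariate density are unknown, and the density has no smoothness. We construct a minimum distance test and prove lower bounds that match its rate exponent. This determines the minimax exponent for all smoothness levels in dimension d ≤ 4. In higher dimensions it does so outside one explicit region of parameters. The main lower bound uses compound Poisson priors on the nuisance functions, which cancel the treatment effect exactly except on rare configurations of covariates.

## 1. Problem and results

We observe n independent copies of (X,A,Y), where X∈[0,1]^d has density f, A∈{0,1} and |Y|≤1. Write

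$$\pi(x)=P(A=1\mid X=x),\qquad E(Y\mid X,A)=\mu(X)+A\tau(X).$$

Under unconfoundedness, τ is the conditional average treatment effect.

Let ‖·‖₍ₛ₎ be the Hölder norm with ⌈s⌉−1 derivatives. Fix α,β,γ>0 and B>2. The class 𝒫 consists of the laws with

$$B^{-1}\le f\le B,\qquad B^{-1}\le\pi\le1-B^{-1},\qquad \|\pi\|_{(\alpha)},\ \|\mu\|_{(\beta)},\ \|\tau\|_{(\gamma)}\le B.$$

Fix a finite-dimensional space V of γ-Hölder functions. Within 𝒫 we test

$$H_0:\tau\in V\qquad\text{against}\qquad H_1:\inf_{v\in V}\|\tau-v\|_2\ge\rho .$$

The choice V={0} tests for no effect, and V={constants} tests for homogeneity. The minimax radius $\rho_n^*$ is the infimum of the ρ for which some test has worst-case type I and type II errors summing to at most 1/3. Any number in (0,1) could replace 1/3.

Put

$$S=\alpha+\beta,\qquad a=(\alpha\wedge1)+(\beta\wedge1),\qquad r=\frac{2\gamma}{4\gamma+d}.$$

### Best previous results

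* **Testing without nuisance functions.** The classical radius is $n^{-r}$ (Ingster [1]). Guerre and Lavergne [2] obtained it for regression specification tests when γ≥d/4.
* **Estimating τ.** Kennedy, Balakrishnan, Robins and Wasserman [3] found the pointwise minimax rate, and Liu and Neykov [4] the global rates. Their upper bounds need a known or accurately estimable f. For f merely bounded above and below, Hou and Li [5] found the pointwise exponent
$$\kappa_{\rm est}=\min\Big\{\frac{\gamma}{2\gamma+d},\ \frac{S+a}{d+2a+ad/\gamma}\Big\}.$$
* **Testing hypotheses about τ.** Asymptotically valid tests are given in [6, 7, 8]. To my knowledge, the minimax radius as a function of the nuisance smoothness was unknown.
* **Conditional independence.** For discrete variables given a scalar X, Neykov, Balakrishnan and Wasserman [9] obtained the radius $n^{-2/5}$ under Lipschitz conditions.

### The new result

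Define

$$\boxed{\ \kappa=\min\Big\{\frac{2\gamma}{4\gamma+d},\ \frac{S+a}{d+2a+ad/(2\gamma)}\Big\}.\ }$$

Then κ=r exactly when S≥rd.

**Theorem.** For all large n:

1. For all α,β,γ,d, we have $\rho_n^*\le Cn^{-\kappa}$.
2. If S≥rd, or if α,β≤1 and γ≥d/4, then $\rho_n^*\ge cn^{-\kappa}$.
3. If γ≥d/4, or if α,β≤1, then $\rho_n^*\ge n^{-\kappa-o(1)}$.

The lower bounds hold with binary Y.

We always have κ>κ_est. However, testing needs more nuisance smoothness than estimation does to reach its classical rate. For example, take d=10, γ=5 and α=β=3/2. Estimation has its classical rate $n^{-1/4}$. The testing radius is $n^{-5/16+o(1)}$, so the classical $n^{-1/3}$ is unattainable.

For binary Y and V={0}, the null hypothesis is conditional independence of A and Y given X. With α=β=γ=s, the theorem gives the exact order $n^{-2s/(4s+d)}$ for every s and d. Unlike [9], we assume overlap and density bounds.

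**What remains open.** The theorem determines the exponent unless γ<d/4, S<rd and max(α,β)>1 all hold. This region is empty for d≤4, since γ<d/4 implies r<1/4. Inside it I prove only $cn^{-r}\le\rho_n^*\le Cn^{-\kappa}$. I also do not determine the subpolynomial factor in part 3.

### Method and credit

The test uses the idea of Koul and Song [10] for Berkson models. They do not invert the operator through which the regression function is observed. They pass the candidate model through the same operator and minimize a centered integrated squared distance. Here the operator involves the unknown rough density, and it is never estimated. Our residuals are interpolation-corrected pair differences, as in [5, 11, 12].

The lower bounds use Ingster's random signs and correlated nuisance perturbations as in [3, 13]. From Aronow and Lopatto [11] I take three ideas: coupling the prior to the design density, bounding the representation cost of interpolating functions, and reweighting the prior to remove normalization. The compound Poisson construction in Section 5 and the second-order cancellation in Lemma 5 are the new ingredients.

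### Notation

Distances are in the maximum norm. Constants do not depend on n or on the law in 𝒫. From now on set

$$\rho=n^{-\kappa},\qquad N=\rho^{-1/r},\qquad \delta=(N/n)^{1/d},\qquad h=1/\lceil\rho^{-1/\gamma}\rceil .$$

The definition of κ gives

$$N=n\delta^d\le n,\qquad h^\gamma\asymp\rho,\qquad \rho^4N^2h^d\asymp1,\qquad n^{-S/d}\delta^a\le\rho. \tag{1}$$

If S<rd, the last relation is an equality and δ is a negative power of n. Also, $Nh^d\gtrsim1$ if γ≥d/4, while $Nh^d$ decays polynomially if γ<d/4.

A *cell* is a cube Q of the partition of [0,1]^d with side h.

## 2. The test: proof of part 1

### Construction

Draw a Poisson(n/2) sample size, and accept H₀ in the exponentially unlikely event that it exceeds n. Random splitting gives eight independent Poisson samples, each with mean size n₀=n/16. We describe a construction on four of them, D₁,…,D₄. The other four give an independent copy, marked by a prime.

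Partition [0,1]^d into *blocks* of side $\ell=1/\lceil n^{1/d}\rceil$. Divide each block into subcubes of side t=ℓ/⌈1/δ⌉. Let $\mathsf K(x,x')=t^{-d}$ if x and x′ share a subcube, and 0 otherwise. Note that $n^2t^d\asymp N$.

Fix a polynomial degree at least max(α,β,γ). In the unit cube choose disjoint small balls around a unisolvent set of nodes. Take them so small that any choice of one point per ball has uniformly bounded Lagrange polynomials. Rescale these balls to each block.

Call a block *usable* if D₃ and D₄ each have exactly one point in every ball and no other point in the block. This has probability at least c>0.

On a usable block, let Â be the polynomial interpolating the values of A in D₃. For a bounded variable Z=Z(X,A,Y), let Ẑ interpolate its values in D₄. Put $\tilde A_i=A_i-\hat A(X_i)$ and $\tilde Z_i=Z_i-\hat Z(X_i)$. For φ∈L², define

$$R_Z(\phi)=n_0^{-2}\sum_{i\in D_1,\,j\in D_2}\mathsf K(X_i,X_j)\,\phi(X_i)(\tilde A_i-\tilde A_j)(\tilde Z_i-\tilde Z_j),$$

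where only usable blocks contribute.

Let Π be the L² projection onto functions that are polynomials of the fixed degree on each cell. Its range has an orthonormal basis $(\phi_l)$ of size $O(h^{-d})$. With $\mathcal M=\{v\in V:\|v\|_\infty\le B\}$, define

$$\hat g_v=\sum_l R_{Y-Av(X)}(\phi_l)\,\phi_l,\qquad T_n=\min_{v\in\mathcal M}\langle\hat g_v,\hat g_v'\rangle .$$

The test rejects when $T_n>C_1\rho^2$, for a large constant C₁.

### Variance

Different blocks contribute independently to $R_Z(\phi)$. The contribution of a block 𝓑 is bounded in absolute value by $Cn_0^{-2}\sum\mathsf K(X_i,X_j)|\phi(X_i)|$, summed within 𝓑. By the Poisson moment formula, its second moment is at most

$$C\big(\ell^d+n^{-1}+n^{-2}t^{-d}\big)\int_{\mathcal B}\phi^2 .$$

The three terms come from pairs of summands sharing zero, one or two observations. Hence

$$\operatorname{Var}R_Z(\phi)\le C\|\phi\|_2^2/N. \tag{2}$$

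### Mean

Let I₃ and I₄ be the two interpolation operators. For x,x′ in one subcube, write

$$\nabla_j g=(g-I_jg)(x)-(g-I_jg)(x').$$

If g is s-Hölder, with s∈{α,β}, then

$$|\nabla_jg|\le C\|g\|_{(s)}\ell^s\delta^{s\wedge1}. \tag{3}$$

To see this, subtract the Taylor polynomial of g at the block center, which $I_j$ reproduces. The remainder is O(ℓˢ), and its increment from x to x′ is $O(\ell^s\delta^{s\wedge1})$. Its interpolant has Lipschitz constant $O(\ell^{s-1})$, so has increment O(ℓˢδ).

Put Δ=τ−v and Z=Y−Av(X). Then

$$E(Z\mid X)=\mu+\pi\Delta,\qquad \operatorname{Cov}(A,Z\mid X)=\pi(1-\pi)\Delta .$$

Condition on all covariates, with $X_i=x$ and $X_j=x'$. Since the four samples are independent, $(\tilde A_i-\tilde A_j)(\tilde Z_i-\tilde Z_j)$ has conditional mean

$$[\pi(1-\pi)\Delta](x)+[\pi(1-\pi)\Delta](x')+\nabla_3\pi\,\nabla_4\mu+\nabla_3\pi\,\nabla_4(\pi\Delta).$$

The third term is O(ρ), by (1) and (3). After averaging over the interpolation nodes, the fourth is at most

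$$C\ell^\alpha\Big(|\Delta(x)|+|\Delta(x')|+\ell^{-d}\int_{\mathcal B}|\Delta|\Big).$$

In the first two terms, π(1−π) varies by o(1) on a block. Therefore $ER_Z(\phi)=\langle g_v,\phi\rangle$ for a function $g_v$ satisfying

$$\|g_v-\mathcal T\Delta\|_2\le C\rho+o(1)\|\Delta\|_2,$$

where

$$\mathcal T\Delta(x)=q(x)f(x)\int\mathsf K(x,x')f(x')\{\Delta(x)+\Delta(x')\}\,dx'.$$

Here q is constant on blocks and c≤q≤1. It is the probability that the block is usable, multiplied by π(1−π) at its center.

The operator 𝒯 is bounded on L². Summing over subcubes E gives

$$\langle\mathcal T\Delta,\Delta\rangle=\sum_E q_E\,t^{-d}\Big[\int_Ef\int_Ef\Delta^2+\Big(\int_Ef\Delta\Big)^2\Big]\ge c\|\Delta\|_2^2 .$$

Now $\langle\Pi\mathcal T\Delta,\Delta\rangle=\langle\mathcal T\Delta,\Delta\rangle-\langle\mathcal T\Delta,\Delta-\Pi\Delta\rangle$, and $\|\Delta-\Pi\Delta\|_2\le Ch^\gamma$ uniformly over v∈ℳ. It follows that

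$$c\|\tau-v\|_2-C\rho\le\|\Pi g_v\|_2\le C\|\tau-v\|_2+C\rho. \tag{4}$$

### The minimized distance

The noise $\xi_v=\hat g_v-\Pi g_v$ is affine in v. For v∈ℳ it is a combination, with bounded coefficients, of 1+dim V centered random vectors. By (2), each has covariance operator of norm at most C/N.

Let Π₀ be the projection onto the span of the vectors $\Pi g_v$. This span has dimension at most 1+dim V. Thus

$$E\sup_v\|\Pi_0\xi_v\|_2^2\le C/N,\qquad E\sup_v|\langle\xi_v,\xi_v'\rangle|\le Ch^{-d/2}/N\le C\rho^2 .$$

The second bound uses independence of the two copies. By Markov's inequality, with any prescribed probability less than one and a suitable C,

$$\big|\langle\hat g_v,\hat g'_v\rangle-\|\Pi g_v\|_2^2\big|\le\tfrac12\|\Pi g_v\|_2^2+C\rho^2\qquad\text{for all }v\in\mathcal M .$$

Under H₀, taking v=τ in (4) gives $T_n\le C_1\rho^2$. If τ has distance at least C₂ρ from V, with C₂ large, then (4) gives $T_n>C_1\rho^2$. This proves part 1. ∎

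## 3. Tools for the lower bounds

From now on Y∈{−1,1}. We construct priors on the two hypotheses whose data mixtures are close in total variation. The *design* is $(x_i,A_i)_{i\le n}$, and Q(i) is the cell containing $x_i$.

**Alternatives.** Fix a smooth nonzero function supported in [1/4,3/4]^d, bounded by one, with integral zero. Let $b_Q$ be its rescaling to Q, and put $b=\sum_Qb_Q$. The null prior has τ=0. The alternative has

$$\tau_\sigma=\varepsilon\sum_Q\sigma_Qb_Q ,$$

where the $\sigma_Q$ are i.i.d. and $c\le|\sigma_Q|\le C$.

This function lies in the Hölder ball if ε/ρ is small enough. For v∈V,

$$|\langle\tau_\sigma,v\rangle|\le C\varepsilon h^{\gamma\wedge1}\|v\|_{(\gamma)}=o(\varepsilon)\|v\|_2 .$$

Hence $\tau_\sigma$ has distance at least cε from V.

**Reweighting.** We generate a positive random function $\mathbf F(x,A)$ and give (X,A) the density $\mathbf F/Z_{\mathbf F}$, where $Z_{\mathbf F}=\sum_A\int\mathbf F$. We then reweight the prior in proportion to $Z_{\mathbf F}^n$. The posterior given the design is therefore the original prior weighted by $\prod_i\mathbf F(x_i,A_i)$.

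The law of $\mathbf F$ will be the same under the null and under every σ. So the two mixtures have the same design law, and σ is independent of the design.

**Encoding response laws.** Work in the commutative algebra generated by y₁,…,yₙ with $y_i^2=0$. Identify $G=\sum_IG_I\prod_{i\in I}y_i$ with the signed measure on {−1,1}ⁿ having masses $2^{-n}\sum_IG_I\prod_{i\in I}Y_i$. Independent responses with means $m_i$ correspond to

$$e^{m\cdot y}=\prod_i(1+m_iy_i).$$

Write ‖G‖₁ for the total variation norm, and put $\|G\|^2=\sum_I2^{|I|}G_I^2$. The associated inner product factorizes over disjoint sets of variables. If H has constant term one, then ‖H−1‖²=‖H‖²−1.

**Lemma 1.** For every m∈ℝⁿ and every H,

$$\|e^{m\cdot y}H\|_1\le\Omega(m)\|H\|,\qquad \Omega(m)=\prod_i\max(1,3|m_i|).$$

*Proof.* In one variable, (1+my)(h₀+h₁y) has masses [h₀(1+mY)+h₁Y]/2.

If |m|≤1/2, its density relative to the law (1+mY)/2 has second moment h₀²+h₁²/(1−m²)≤h₀²+2h₁². Otherwise, its density relative to the uniform law has second moment h₀²+(mh₀+h₁)²≤9m²(h₀²+2h₁²).

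Take the tensor product of these Hilbert space operator bounds, and bound L¹ by L². ∎

Suppose the $\sigma_Q$ are Rademacher signs and $|e_i|\le\varepsilon$. Let M count the pairs i≠j in a common cell with $e_ie_j\ne0$. Then

$$\Big\|E_\sigma\exp\sum_i\sigma_{Q(i)}e_iy_i\Big\|^2\le\exp(C\varepsilon^4M). \tag{5}$$

Indeed, only even subsets of each cell survive the expectation. A cell with k nonzero $e_i$ contributes the factor 1 if k≤1, and at most cosh(2kε²)≤exp(2k²ε⁴) otherwise.

## 4. Proof of part 2

### The classical rate

Take f=1, π=1/2, μ=0, Rademacher signs and ε=c₀ρ. Apply (5) with $e_i=\varepsilon b(x_i)A_i$. We have $EM\le n^2h^d$.

If S≥rd, then N=n, so ε⁴EM≤Cc₀⁴ by (1). For small c₀, Markov's inequality and Lemma 1 make the total variation distance arbitrarily small. The same argument with $n^{-r}$ in place of ρ gives $\rho_n^*\ge cn^{-r}$ for all parameters.

### The case S<rd, α,β≤1, γ≥d/4

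Put $t=\delta n^{-1/d}$, so that $t^S=\rho$. Since S<rd≤γ, we have t/h→0.

Choose smooth functions $\chi_j$ at scale t, with bounded overlap, supports of diameter at most 2t, and $\sum_j\chi_j^2=1$. With independent Rademacher signs $\xi_j$, set

$$\mathbf F=\prod_j(1+c_0t^\alpha A\xi_j\chi_j),\qquad \mu=c_0t^\beta b\sum_j\zeta_j\chi_j,\qquad \varepsilon=c_0^2\rho .$$

Under the null, the $\zeta_j$ are further independent signs. Under the alternative, σ is Rademacher and $\zeta_j=-\sigma_{Q_j}\xi_j$. Here $Q_j$ is the unique cell whose bump meets the support of $\chi_j$. If there is no such cell, $\zeta_j$ is irrelevant. For small c₀ all these laws belong to 𝒫.

Given the design, the $\xi_j$ are independent, with means

$$\bar\xi_j=\tanh\sum_i\operatorname{artanh}\big(c_0t^\alpha A_i\chi_j(x_i)\big).$$

Put $L_j=c_0t^\beta\sum_ib(x_i)\chi_j(x_i)y_i$. The conditional response laws are $G_0=\prod_j\cosh L_j$ and G₁=G₀H, where

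$$H=E_\sigma\Big[\prod_i\big(1+\tau_\sigma(x_i)A_iy_i\big)\prod_j\big(1-\sigma_{Q_j}\bar\xi_j\tanh L_j\big)\Big]. \tag{6}$$

Since |μ|≤1/3, Lemma 1 gives ‖G₁−G₀‖₁≤‖H−1‖.

Join design points at distance at most 2t. The expected number of connected sets of size K+1 is $O(n\delta^{dK})$. So, for a large fixed K, all components have size at most K with probability tending to one. Each component then meets at most one bump.

The product in (6) factorizes over components. A singleton contributes exactly 1, because $\sum_j\chi_j^2=1$ and $y_i^2=0$.

Any other component meeting the bump in Q contributes $1+\sigma_QH'+H''$. Here H′ is odd in y, H″ is even with no constant term, and

$$\|H'\|\le C\varepsilon,\qquad\|H''\|\le C\varepsilon^2 .$$

Let $M_Q$ count these components. With σ′ an independent copy of σ,

$$\|H\|^2=E_{\sigma,\sigma'}\prod_{\rm components}\big(1+\sigma_Q\sigma_Q'\|H'\|^2+\|H''\|^2\big)\le\exp\Big(C\varepsilon^4\sum_QM_Q^2\Big).$$

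Each such component contains a close pair with a point in Q, and distinct components give disjoint pairs. Hence

$$E\sum_QM_Q^2\le C(N+N^2h^d)\le CN^2h^d .$$

By (1), the exponent has expectation at most Cc₀⁸. Taking c₀ small proves part 2. ∎

## 5. Compound Poisson priors

For part 3 we may assume S<rd. Fix η∈(0,1) and an integer K≥3/η. Constants may now depend on η. Redefine

$$\ell=n^{-(1+\eta)/d},\qquad \varepsilon=\ell^S\delta^an^{-2\eta}=\rho\,n^{-\eta(2+S/d)} .$$

Since η is arbitrary, it suffices to show that the alternatives $\tau_\sigma$ cannot be detected.

The *cores* are the cubes ℓ(j+[0,1)^d), j∈ℤ^d, that meet [0,1]^d. The corresponding *patches* are $\mathcal U_j=\ell(j+[-10,11]^d)$. There are $O(n^{1+\eta})$ of them.

Call a design *regular* if each patch contains at most K points and all interpoint distances are at least 2n⁻³ℓ. Since $n\ell^d=n^{-\eta}$, a union bound shows that this has probability tending to one, uniformly over densities f≤B.

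Fix a small ϑ>0, to be chosen in Lemma 2. A *jump* at patch j is a pair (F,m), where F(x,A)=g(x)(1+Aθ(x)) and:

* g is measurable, takes values in [1−3ϑ,1−ϑ] on $\mathcal U_j$, and equals 1 elsewhere;
* θ and m are supported in $\mathcal U_j$;
* $\|\theta\|_{(\alpha)}\le\vartheta$, $\|m\|_{(\beta)}\le\vartheta$ and $\|m\|_\infty\le\ell^\beta$.

In particular 0<F≤1. All measures on jumps below have countable support. For a finite signed measure ν, define

$$J(\nu)=\int\prod_iF(x_i,A_i)\big(1+m(x_i)y_i\big)\,d\nu(F,m).$$

**Lemma 2 (comparison).** Let Λ₀ and $\Lambda_\sigma$ be nonnegative measures on jumps. Suppose they all have the same F-marginal, and mass at most $n^{-\eta}$ at each patch. Put

$$H=E_\sigma\exp\Big\{\sum_i\tau_\sigma(x_i)A_iy_i+J(\Lambda_\sigma-\Lambda_0)\Big\}.$$

Suppose ‖H‖→1 in probability, uniformly over i.i.d. designs with f≤B. Then $\rho_n^*\ge c\varepsilon$ for large n.

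*Proof.* Draw a Poisson process of jumps with intensity Λ=Λ₀ under the null, and $\Lambda=\Lambda_\sigma$ under the alternative. Let $\mathbf F$ be the product of their F-components and μ the sum of their m-components. Reweight by $Z_{\mathbf F}^n$ as in Section 3.

*Membership in 𝒫.* Let $n_j$ count the jumps at patch j. Adding a jump cannot increase $Z_{\mathbf F}$. By the Mecke formula, the K-th factorial moment of $n_j$ under the reweighted prior is therefore at most $n^{-\eta K}$. So the event $\mathcal G=\{\max_jn_j<K\}$ has probability 1−o(1).

On 𝒢 the jumps have bounded overlap. The propensity odds equal ∏(1+θ). Thus $\|f-1\|_\infty$, $\|\pi-\frac12\|_{(\alpha)}$ and $\|\mu\|_{(\beta)}$ are all at most Cϑ. We fix ϑ so small that the law belongs to 𝒫.

Outside 𝒢, the response means may leave [−1,1]. For now we allow the resulting signed response measures.

*The conditional laws.* Given the design and σ, the jumps form a Poisson process with intensity WΛ, where $W=\prod_iF(x_i,A_i)\le1$. The exponential formula for Poisson processes gives

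$$E\Big[\exp\sum_i\mu(x_i)y_i\ \Big|\ \text{design},\sigma\Big]=\exp\Big\{J(\Lambda)-\int W\,d\Lambda\Big\}.$$

The last integral depends only on the F-marginal. Hence the conditional response mixtures satisfy the exact identity G₁=G₀H.

*Removing the signed part.* Let Ω be the factor in Lemma 1, evaluated at the response means. Each mean is at most $1/6+C\ell^\beta\max_jn_j$ in absolute value, where j ranges over the patches containing that point. On a regular design, for any fixed L≥max(2K,d/β),

$$\Omega^2\le\prod_j\max(1,C\ell^\beta n_j)^{2K}\le\prod_j\big(1+(C\ell^\beta n_j)^L\big).$$

Conditionally, the $n_j$ are independent Poisson variables with means at most one. There are $O(\ell^{-d})$ patches, so the conditional mean of Ω² is bounded under both priors. Lemma 1 now gives ‖G₁−G₀‖₁≤C‖H−1‖ on regular designs.

By Lemma 1 and Cauchy–Schwarz, prior draws outside 𝒢 contribute total variation at most $CP(\mathcal G^c)^{1/2}=o(1)$ on regular designs. Also, the common design law is within o(1) of a mixture of i.i.d. designs with f≤B. So with probability tending to one the design is regular and ‖H−1‖=o(1).

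Conditioning both priors on 𝒢 therefore gives priors on 𝒫 whose mixtures are at total variation distance o(1). ∎

### Prescribing J

From now on, **distances between design points are measured in units of ℓ**. In local coordinates a core is [0,1)^d and its patch is 𝒰=[−10,11]^d.

Let q∈{1,2} and q≤k≤K. Consider a function Φ(x₁,…,x_k;u₁,…,u_q;v₁,…,v_q) of points in 𝒰. Its *cost* is the infimum of $\sum_l|c_l|$ over representations

$$\Phi=\sum_lc_l\prod_{i=1}^kg_{li}(x_i)\prod_{p=1}^q\theta_{lp}(u_p)\,m_{lp}(v_p),$$

with measurable $|g_{li}|\le1$, $\|\theta_{lp}\|_{(\alpha)}\le1$ and $\|m_{lp}\|_{(\beta)}\le1$. Cost is subadditive, and submultiplicative up to a constant.

If Ψ is smooth and supported in {|z|≤2}, and 0<t≤32, then

$$\operatorname{cost}\Psi\Big(\frac{x_i-x_j}t\Big)\le C,\quad \operatorname{cost}\Psi\Big(\frac{u_p-x_i}t\Big)\le Ct^{-\alpha},\quad \operatorname{cost}\Psi\Big(\frac{v_p-x_i}t\Big)\le Ct^{-\beta}. \tag{7}$$

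To see this, expand Ψ(·/t) in a Fourier series on a fixed large torus. The coefficient at frequency ω is $O(t^d(1+t|\omega|)^{-L})$ for any fixed L. The corresponding sines and cosines have s-Hölder norm O((1+|ω|)ˢ). The constants depend on only finitely many derivatives of Ψ.

**Lemma 3 (realization).** Let $\Phi_k$, q≤k≤K, have cost at most R and vanish unless all $u_p,v_p\in[-9,10]^d$. There is a signed measure ν on jumps at the patch, with zero F-marginal and total variation at most $CR\ell^{-qS}$, with the following property. Whenever the patch contains exactly k≤K design points,

$$J(\nu)=\sum_{\varpi}\sum_{\mathbf i,\mathbf j}\Phi_k(x_\varpi;x_{\mathbf i};x_{\mathbf j})\prod_{p=1}^qA_{i_p}y_{j_p}. \tag{8}$$

Here ϖ ranges over the orderings of these points, and **i**, **j** each range over ordered q-tuples of distinct points. For k<q the right side is zero.

*Proof.* By linearity it suffices to treat one product term of one $\Phi_k$. Multiplying by a fixed cutoff, we may assume that the $\theta_p$ and $m_p$ are supported inside the patch. On the patch consider

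$$g=s_0+\sum_{i=1}^ks_ig_i,\qquad \theta=\ell^\alpha\sum_pz_p\theta_p,\qquad m=\ell^\beta\sum_pz_p'm_p .$$

These define a jump when s₀ lies in a small fixed interval around 1−2ϑ and the other parameters lie in small fixed intervals around zero.

If the patch contains k′≤K points, the integrand of J is a polynomial of degree at most K in each parameter. Extract its coefficient of $s_0^0\prod_{i=1}^ks_i\prod_pz_pz_p'$.

The polynomial is homogeneous of degree k′ in s, so this coefficient vanishes unless k′=k. For k′=k it equals $\ell^{qS}$ times the right side of (8) for the product term.

By Lagrange interpolation, the coefficient is a fixed linear combination of values on a product grid with K+1 nodes in each interval. These weights, divided by $\ell^{qS}$, define ν. The weights in z₁′ sum to zero, and F does not depend on z₁′. Hence the F-marginal vanishes. ∎

## 6. Cancelling the signal: proof of part 3

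Fix a smooth even function 0≤φ≤1, equal to 1 on |z|≤1/2 and to 0 on |z|≥1. Put ψ(z)=φ(z/2)−φ(z)≥0. Split $\psi=\sum_{p=1}^d\psi_p$, where $\psi_p\ge0$ is smooth and supported in $\{|z|\le2,\ |z_p|\ge1/4\}$.

We use one counting estimate repeatedly. For l≤K and s≤1/2,

$$\operatorname{vol}\Big\{(z_1,\dots,z_l):|z_j|\le2,\ \prod_j|z_j|\le s\Big\}\le Cs^d\log^l(1/s). \tag{9}$$

In local units the design intensity is at most $Bn^{-\eta}$. This absorbs the logarithms when (9) is used to bound expected counts.

### First-order cancellation

**Lemma 4.** There are signed measures $\nu_j'$ on jumps at patch j, with zero F-marginals and total variation at most $n^{-2\eta}(\log n)^C$, such that on regular designs

$$J(\nu_j')=\varepsilon\sum_{x_i\in\text{core }j}b(x_i)w_iA_iy_i .$$

The weights $w_i\in[0,1]$ depend only on the points within distance 2 of $x_i$, and have cost at most $(\log n)^C$. If $w_i<1$, there is a nonempty *witness set* of other points within distance 2 of $x_i$ whose distances to $x_i$ have product at most $2^K\delta$.

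*Proof.* Introduce labels ι=(t,p), where t∈{1,1/2,1/4,…} and p≤d, with $\Psi_\iota(z)=\psi_p(z/t)$. Add a label ∞, with scale t=1 and $\Psi_\infty(z)=1-\varphi(z/2)$. These functions sum to one for z≠0.

For s∈{α,β}, put $\omega_s=1/t$ if s≤1 and $\omega_s=1$ if s>1. For a point $x_l$ with label (t,p), define

$$L_l^s(u)=\frac{\sin(\omega_s(u-x_l)_p)}{\sin(\omega_s(x_1-x_l)_p)} .$$

This function equals 1 at x₁ and 0 at $x_l$. For the label ∞, put $L_l^s=1$.

On the support of $\Psi_\iota(x_l-x_1)$, the argument of the denominator has absolute value in $[\omega_st/4,\,2\omega_st]\subset(0,2]$. By (7) and the sine addition formula,

$$\operatorname{cost}\big[\Psi_\iota(x_l-x_1)L_l^\alpha(u)L_l^\beta(v)\big]\le C\,\frac{\omega_\alpha^\alpha}{\omega_\alpha t}\,\frac{\omega_\beta^\beta}{\omega_\beta t}=Ct^{-a}.$$

Let $\sum^*$ denote the sum over labelings of x₂,…,x_k whose scales have product at least δ. It has $O(\log^Kn)$ terms. Define

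$$\Phi_k=\frac{\varepsilon\,1_{\rm core}(x_1)b(x_1)}{(k-1)!}\,\varphi(u-x_1)\varphi(v-x_1)\sum\nolimits^*\prod_{l=2}^k\Psi_{\iota_l}(x_l-x_1)L_l^\alpha(u)L_l^\beta(v).$$

Its cost is at most $\varepsilon\delta^{-a}(\log n)^C$.

Each term vanishes when u or v equals some $x_l$ with l≥2. For a finite label the sine vanishes. For the label ∞, either $\Psi_\infty$ or the cutoff φ vanishes.

At u=v=x₁ the starred sum equals

$$w_1=\sum\nolimits^*\prod_{l\ge2}\Psi_{\iota_l}(x_l-x_1)\in[0,1].$$

This is symmetric in the other points and unaffected by points at distance at least 2. Its cost is bounded by (7). Define $w_i$ in the same way around $x_i$.

If w₁<1, some labeling with product of scales below δ has positive weight. Its finitely labeled points form a witness set. Lemma 3 with q=1 completes the proof. ∎

Call a point *exposed* if $w_i<1$. By (9), the expected number of exposed points on regular designs is $O(n\delta^d)=O(N)$.

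Exposed points more than 4 apart have disjoint witness sets. Consequently, for fixed l, on regular designs,

$$E\,\#\{l\text{-tuples of exposed points in one cell, pairwise more than 4 apart}\}\le C_lh^{-d}(Nh^d)^l. \tag{10}$$

If h>4ℓ, core j meets at most one bump. Denote that bump's cell by $Q_j$, choosing it arbitrarily if there is none.

### The case γ≥d/4

Here $h^d\gtrsim1/N\ge1/n$, so h>4ℓ for large n. Take Rademacher signs and

$$\Lambda_0=\sum_j|\nu_j'|,\qquad \Lambda_\sigma=\Lambda_0-\sum_j\sigma_{Q_j}\nu_j' .$$

These measures meet the mass and marginal conditions of Lemma 2. On regular designs,

$$H=E_\sigma\exp\sum_i\sigma_{Q(i)}e_iy_i,\qquad e_i=\varepsilon b(x_i)(1-w_i)A_i. \tag{11}$$

Each exposed point has at most K neighbors within distance 4. Together with (10), this bounds the expected pair count in (5) by $C(N+N^2h^d)\le CN^2h^d$.

Since $\varepsilon^4N^2h^d\to0$, we get ‖H‖→1 in probability. Lemma 2 proves part 3 in this case, for all α and β.

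### The case γ<d/4 and α,β≤1

Now N is much larger than $N^2h^d$, so pairs of nearby exposed points must also be cancelled.

If h>4ℓ, keep $\nu_j'$ and $w_i$ from Lemma 4. If h≤4ℓ, set $\nu_j'=0$ and $w_i=0$. In both cases define $e_i$ by (11).

For a pair of design points, list the distances from each other point to the nearer member of the pair, and append two entries equal to 1. Let λ≤λ′ be the two smallest entries. Call the pair *repairable* if its members are at distance at most 4 and λλ′≥δ².

**Lemma 5 (second-order cancellation).** There are signed measures $\nu_j''$ on jumps at patch j, with zero F-marginals and total variation at most $n^{-4\eta}(\log n)^C$, such that on regular designs

$$\sum_jJ(\nu_j'')=\sum_{i<l,\ Q(i)=Q(l)}s_{il}\,e_ie_ly_iy_l .$$

Here $0\le s_{il}\le1$, and $s_{il}=1$ for repairable pairs.

*Proof.* A *type* **t** assigns a power of two $t_{il}\in[n^{-3},32]$ to each pair among k points. Put

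$$\Psi_{\mathbf t}=\prod_{i<l}\psi\big((x_i-x_l)/t_{il}\big).$$

There are at most $(\log n)^C$ types. Each $\Psi_{\mathbf t}$ has bounded cost, and they sum to one on regular configurations in a patch. Two configurations with $\Psi_{\mathbf t}>0$ have corresponding distances within a factor 4.

Call a type *admissible* if it contains a configuration in which (x₁,x₂) is repairable. Fix one such reference configuration. Below, λ, λ′ and D=|x₁−x₂| refer to it.

Write $B_{i,t}(u)=\varphi((u-x_i)/t)$. Throughout the type, $B_{i,t}(x_l)=1$ if the reference distance from i to l is at most t/8, and $B_{i,t}(x_l)=0$ if it is at least 4t.

We construct $T_{\mathbf t}(u_1,u_2)$ such that, throughout the type,

$$T_{\mathbf t}(x_i,x_l)+T_{\mathbf t}(x_l,x_i)=1\big\{\{i,l\}=\{1,2\}\big\}\qquad(i\ne l). \tag{12}$$

*Case D≥10⁻⁴λ′.* For i=1,2, let $d_i$ be the reference nearest-neighbor distance of $x_i$, truncated at 1. Take

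$$T_{\mathbf t}=B_{1,d_1/4}\otimes B_{2,d_2/4}.$$

Both $d_i$ are at least cλ. At most one other point is closer than λ′ to the pair, and it is at least D/2 from one member. Thus max(d₁,d₂)≥cλ′.

*Case D<10⁻⁴λ′ and λ≥10⁻²λ′.* On the design points, $B_{1,\lambda/4}$ is the indicator of {1,2}. Take

$$T_{\mathbf t}=\tfrac12B_{1,\lambda/4}\otimes B_{1,\lambda/4}.$$

*Case D<10⁻⁴λ′ and λ<10⁻²λ′.* Let x₃, say, be the point at distance λ from the pair. Then $B_{1,\lambda'/4}$ is the indicator of {1,2,3}, and $B_{3,\lambda/4}$ is the indicator of {3}. Take

$$T_{\mathbf t}=\big(\tfrac12B_{1,\lambda'/4}-B_{3,\lambda/4}\big)\otimes B_{1,\lambda'/4}.$$

In each case (12) holds. In every tensor product, the two radii have product at least cλλ′≥cδ². By (7), $T_{\mathbf t}$ has cost $O(\delta^{-2\alpha})$ in the u variables and $O(\delta^{-2\beta})$ in the v variables.

Let $\Gamma(x_1,x_2)=\sum_Qb_Q(x_1)b_Q(x_2)$. It has bounded cost, since it is the average of $\prod_{i=1}^2\sum_Q\zeta_Qb_Q(x_i)$ over independent signs $\zeta_Q$. Define

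$$\Phi_k=\frac{\varepsilon^2\,1_{\rm core}(x_1)}{2(k-2)!}\,\varphi\Big(\frac{x_1-x_2}8\Big)\Gamma(x_1,x_2)(1-w_1)(1-w_2)\sum_{\mathbf t\text{ admissible}}\Psi_{\mathbf t}\,T_{\mathbf t}(u_1,u_2)T_{\mathbf t}(v_1,v_2).$$

The cutoff keeps x₂ in [−8,9]^d. Hence w₁ and w₂ depend only on points in the patch, and the support condition of Lemma 3 holds. The cost is at most $\varepsilon^2\delta^{-2S}(\log n)^C$. Since a=S here, Lemma 3 with q=2 gives the stated total variation.

By (12), the sums over **i** and **j** in (8) select exactly the first two points of the ordering. Summing over orderings and cores gives each unordered pair a weight in [0,1]. For a repairable pair, every type of positive weight is admissible, so the weight is one. ∎

**Choice of the amplitudes.** There is a constant K′ such that, with probability tending to one, each cell has at most K′ nonzero $e_i$. If h≤4ℓ, this follows from regularity. If h>4ℓ, recall that $Nh^d$ decays polynomially, and choose l so large that (10) tends to zero. Any Kl exposed points contain l that are pairwise more than 4 apart, so K′=Kl works.

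Let $\sigma_Q$ follow the Gauss–Hermite quadrature law with 2K′ nodes. Its nodes are nonzero, and its moments agree with those of N(0,1) through order K′. Let σ̄ be its largest node. Put

$$\Lambda_0=\sum_j\big(\bar\sigma|\nu_j'|+|\nu_j''|\big),\qquad \Lambda_\sigma=\Lambda_0-\sum_j\sigma_{Q_j}\nu_j'-\sum_j\nu_j'' .$$

These measures meet the mass and marginal conditions of Lemma 2.

**The remaining signal.** Put $L_Q=\sum_{Q(i)=Q}e_iy_i$. With probability tending to one, $L_Q^{K'+1}=0$ for all Q. On that event,

$$E\,e^{\sigma_QL_Q}=e^{L_Q^2/2}=\exp\sum_{i<l\text{ in }Q}e_ie_ly_iy_l .$$

Lemmas 4 and 5 therefore give, on regular designs,

$$H=\prod_Q\exp\sum_{i<l\text{ in }Q}(1-s_{il})e_ie_ly_iy_l .$$

Each factor involves at most K′ variables. So ‖H‖²≤exp(Cε⁴M′), where M′ counts the nonrepairable pairs in a common cell with $e_ie_l\ne0$. There are two kinds of such pairs.

* Pairs more than 4 apart occur only if h>4ℓ, and both members are then exposed. By (10), their expected number is $O(N^2h^d)$.
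* Any other such pair has λλ′<δ². It then has one or two further points within distance 1 whose distances to the pair have product below δ². By (9), the expected number of these pairs is $O(n^2h^d\delta^{2d})=O(N^2h^d)$.

Since $\varepsilon^4N^2h^d\to0$, we obtain ‖H‖→1 in probability. Lemma 2 gives

$$\rho_n^*\ge c_\eta\,n^{-\kappa-\eta(2+S/d)} .$$

As η is arbitrary, part 3 follows. ∎
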